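\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tY}{\widetilde{Y}}
\allowdisplaybreaks

\begin{document}

\title{Singularities and Genus of the $k$-Ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-ellipsoid is a hypersurface in $\R^n$ on which a weighted sum of the distances to $k$ foci is constant. We give a formula for the geometric genus of its Zariski closure in every dimension, and we determine exactly which configurations of foci obey it for a general radius. In the plane we obtain the genus of every irreducible $k$-ellipse. For foci in general position we also describe the singularities and compute the degree of the dual. Jiang and Han had treated generic plane curves with unit weights.
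\end{abstract}

\maketitle

\section{Introduction}

Let $n,k\ge 2$. The \emph{$k$-ellipsoid} with distinct \emph{foci} $u_1,\dots,u_k\in\R^n$, positive \emph{weights} $w_1,\dots,w_k$ and \emph{radius} $r$ is
\begin{equation}\label{eq:def}
\Big\{x\in\R^n:\ \sum_{i=1}^k w_i|x-u_i|=r\Big\}.
\end{equation}
We always take $r$ larger than the minimum $r_*$ of the sum, so that \eqref{eq:def} bounds a convex body. For $n=2$ it is the \emph{$k$-ellipse}. For $x\in\C^n$ and $\sigma\in\{\pm1\}^k$ put
\[
d_i=\sqrt{(x-u_i)\cdot(x-u_i)},\qquad f_\sigma=\sum_i\sigma_iw_id_i,\qquad p=\prod_\sigma(r-f_\sigma).
\]
Then $p$ is a polynomial in $x$. The \emph{algebraic $k$-ellipsoid} $\E$ is the closure of its zero set in $\CP^n$. It is the Zariski closure of \eqref{eq:def} when $p$ is irreducible. We call $\sigma$ \emph{balanced} if $\sum\sigma_iw_i=0$, and we write $b$ for the number of balanced $\sigma$. For unit weights, $b=\binom{k}{k/2}$ if $k$ is even and $b=0$ if $k$ is odd. We assume throughout that the foci do not lie in a plane of codimension two. Otherwise $\E$ is swept out by circles and has geometric genus zero. We say that the foci are in \emph{general position} if any $n$ of them are affinely independent. For $n=2$ this always holds.

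Nie, Parrilo and Sturmfels \cite{NPS} computed the degree of $k$-ellipses and $k$-ellipsoids, and asked for the genus, the singularities and the dual degree of the curve. Jiang and Han \cite{JH} answered these questions for $n=2$, unit weights, and generic foci and radius. They found the genus $(k-2)2^{k-2}+1-b/2$ and the dual degree $(k+1)2^{k-1}-2b$. They also found that the singular points are nodes, apart from the two circular points, where the multiplicity is twice the number of branches. Their genericity conditions are not made explicit. This leaves the following questions.

\begin{question}
What is the geometric genus of the $k$-ellipsoid in dimension $n$?
\end{question}
\begin{question}
Which foci and radii obey the genus formula?
\end{question}
\begin{question}
What are the singularities and the dual degree in dimension $n$?
\end{question}

To state our answers, put
\[
\gamma_{n,k}=\sum_{s\ge n-1}\binom{k}{2s}\left[\binom{s}{n-1}+\binom{s-1}{n-1}\right].
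\]
Thus $\gamma_{2,k}=(k-2)2^{k-2}+1$ and $\gamma_{3,k}=(k^2-7k+16)2^{k-5}-1$, and $\gamma_{n,k}=0$ exactly when $k\le 2n-3$. Let $\Pi\subset\R^n$ be an affine plane of dimension at most $n-2$, and let $u\in\Pi$. We call $\Pi$ \emph{resonant} if, for every $x\in\C^n$ normal to $\Pi$ with $x\cdot x=0$, some choice of signs gives
\[
\sum_{u_i\notin\Pi}\pm w_i\sqrt{(u_i-u)\cdot x}=0 .
\]
Consider two conditions, both of which hold in general position.
\begin{itemize}
\item[(C1)] For $1\le j\le n-3$, every $j$-dimensional sphere contains at most $2j+3$ foci, and every $j$-dimensional plane contains at most $2j+2$ foci.
\item[(C2)] For $1\le j\le n-2$, every resonant $j$-dimensional plane contains at most $2j+1$ foci.
\end{itemize}

\begin{thm}\label{thm:genus}
Let $n\ge3$, and fix any foci and weights. For all but finitely many $r$, the polynomial $p$ is irreducible and the following hold.
\begin{itemize}
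\item[(a)] The geometric genus satisfies $p_g(\E)\le\gamma_{n,k}$. If $k\ge 2n-2$, then
\[
p_g(\E)=\gamma_{n,k}\quad\text{if and only if \textup{(C1)} and \textup{(C2)} hold.}
\]
\item[(b)] Under \textup{(C1)} and \textup{(C2)}, the variety $\E$ is rationally connected if $k\le 2n-3$, birational to a Calabi--Yau variety with canonical singularities if $k=2n-2$, and of general type if $k\ge 2n-1$.
\end{itemize}
\end{thm}

In the plane we can treat special radii as well. Let $\nu$ be the number of ways to choose a focus $u_i$ and signs $\sigma_j$, $j\neq i$, with $\sum_{j\ne i}\sigma_jw_j|u_i-u_j|=r$. Let $\delta$ be the sum of the delta invariants of the analytic curves $f_\sigma=r$ at points where no $d_i$ vanishes.

\begin{thm}\label{thm:plane}
Let $n=2$, and fix any foci, weights and $r>r_*$. Then $\delta$ is finite. If $p$ is irreducible, the genus of $\E$ is
\[
g=(k-2)2^{k-2}+1-\frac b2-\nu-\delta,
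\]
and $g\ge (k-3)2^{k-3}+1-b/4-\nu/2$. For all but finitely many $r$ we have $\nu=\delta=0$, and then $p$ is irreducible.
\end{thm}

So the formula of \cite{JH} holds for every configuration of foci, collinear ones included, outside a finite set of radii. Sperner's theorem gives $b+\nu=O(2^k\sqrt k)$, so every irreducible $k$-ellipse has at least $\frac12-o(1)$ times the generic genus.

Write $[z:x]$ for the coordinates of $\CP^n$, and let $\Omega=\{z=0,\ x\cdot x=0\}$. For $n=2$ this is the pair of circular points. For balanced $\sigma$ put $m_\sigma=\sum\sigma_iw_iu_i$.

\begin{thm}\label{thm:sing}
Let the foci be in general position. For all but finitely many $r$, the multiplicities of $\E$ are as follows.
\begin{itemize}
\item[(a)] At $x\in\C^n$, let $N$ be the number of $\sigma$ with $f_\sigma(x)=r$. The multiplicity is $N$ if no $d_i(x)$ vanishes, and $N/2$ otherwise.
\item[(b)] At $[0:x]\notin\Omega$, it is the number of balanced pairs $\pm\sigma$ with $(m_\sigma\cdot x)^2=r^2\,x\cdot x$.
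\item[(c)] At a general point of each component of $\Omega$, it is $2^{k-1}-b$. Every local branch there has even multiplicity, equal to $2$ for generic foci.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:dual}
Let the foci be in general position. For all but finitely many $r$, the dual of $\E$ is a hypersurface of degree
\[
d^\vee=\sum_{j=0}^{n-1}\binom kj2^{k-j}-2^{k-1}-2b-\varepsilon .
\]
The integer $\varepsilon\ge0$ is given by \eqref{eq:eps}. It does not depend on $r$, and it vanishes for generic foci.
\end{thm}

For example, in $\R^3$ with unit weights and generic foci, the genera for $k=3,\dots,7$ are $0,1,5,19,63$ and the dual degrees are $22,52,176,424,1184$.

We prove Theorems \ref{thm:genus}--\ref{thm:sing} in Section \ref{sec:affine} and Theorem \ref{thm:dual} in Section \ref{sec:dual}. The proofs treat the point at infinity as one more focus, of weight $-r$. The equation then becomes a vanishing sum of square roots, as in Cayley's polyzomal curves \cite{Cay}. Varieties obtained by adjoining all the distances $d_i$ are used for the Erd\H{o}s--Ulam problem by Tao and by Ascher, Braune and Turchet \cite{ABT}. In that setting the conformal quadric of Section \ref{sec:prelim} appears in \cite{RDS}. The estimate in Proposition \ref{prop:val} is a version of the known computation of log canonical thresholds of hyperplane arrangements \cite{Mus,Tei}.

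\section{Singular Hypersurfaces}\label{sec:prelim}

In this section we recall some facts on singularities and construct a birational model of $\E$.

The \emph{geometric genus} $p_g$ of a projective variety is $h^0(\omega)$ on a resolution. A \emph{divisorial valuation} is a valuation $v=c\operatorname{ord}_E$, where $c>0$ and $E$ is a prime divisor on a birational model $X'$ of a normal Gorenstein variety $X$. Its \emph{log discrepancy} is $A_X(v)=c\,(1+\operatorname{ord}_EK_{X'/X})$. We use three standard facts.
\begin{itemize}
\item[(F1)] Let $\psi:Y'\to Y$ be a resolution of a projective Gorenstein variety. Then $\psi_*\omega_{Y'}\subset\omega_Y$, with equality exactly when $Y$ is normal with canonical singularities \cite[5.12, 5.24]{KM}. Ordinary double points of dimension at least two are canonical.
\item[(F2)] Let $t_1,\dots,t_\rho$ be part of a coordinate system on a smooth variety, all vanishing on the center of $v$. Then $A(v)\ge\sum v(t_i)$, and equality forces the center to have codimension $\rho$ \cite[2.11]{Kol}.
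\item[(F3)] Let $Y=\{\lambda=0\}$ be a Cartier divisor on $X$, normal with canonical singularities. Then $A_X(v)>v(\lambda)$ whenever the center of $v$ meets $Y$ and has codimension at least two in $X$ \cite[5.50]{KM}.
\end{itemize}

On $\C^{n+2}$, with coordinates $\xi=(z,x,q)$, consider the form $\langle\xi,\xi'\rangle=zq'+z'q-2x\cdot x'$. The smooth quadric $Q=\{zq=x\cdot x\}\subset\CP^{n+1}$ contains $\C^n$ through $x\mapsto(1,x,x\cdot x)$. Put
\[
P_0=(0,0,1),\qquad P_i=(1,u_i,|u_i|^2),\qquad \ell_i=\langle P_i,\,\cdot\,\rangle .
\]
Then $\ell_0=z$, and $\ell_i/\ell_0=d_i^2$ on $\C^n$. Over $\R$ the form has signature $(1,n+1)$, and $\langle P_i,P_j\rangle>0$ for $i\ne j$. Hence the span of two or more of the $P_i$ is nondegenerate, and its real orthogonal complement is negative definite.

For $I\subset\{0,\dots,k\}$, the \emph{rank} $\rho(I)$ is the dimension of the span of the $P_i$, $i\in I$. We call $I$ \emph{independent} if $|I|=\rho(I)$, and a \emph{flat} if this span contains no other $P_j$. Flats of rank at most two are independent. A flat of rank $j+2\ge3$ consists either of the foci on a $j$-dimensional sphere, or of $0$ and the foci on a $j$-dimensional plane. So (C1) says that
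\begin{equation}\label{eq:C1}
|I|\le2\rho(I)-1\quad\text{for all flats $I$ with }1\le\rho(I)\le n-1 .
\end{equation}
In general position, any $n$ foci are independent together with $P_0$. A dependent flat of rank at most $n$ then has rank $n$ and does not contain $0$.

Let $Q_I=\{\xi\in Q:\ell_i(\xi)=0\text{ for }i\in I\}$. The divisor $Q_{\{i\}}$ is a cone with vertex $P_i$. If $2\le\rho(I)\le n$, then $Q_I$ is a smooth quadric of dimension $n-\rho(I)$, either irreducible or a pair of conjugate points. If $\rho(I)>n$, it is empty. When $I$ is a flat, no $\ell_j$ with $j\notin I$ vanishes on a component of $Q_I$.

Give $\xi$ degree $2$ and new variables $y_0,\dots,y_k$ degree $1$. In the resulting weighted projective space define
\[
X=\{zq=x\cdot x,\ \ y_i^2=\ell_i(\xi)\ \ (0\le i\le k)\},\qquad Y=\{\lambda=0\}\subset X,
\]
where
\[
\lambda=F-ry_0,\qquad F=\sum_{i=1}^kw_iy_i .
\]
We set $w_0=-r$. The $P_i$ span a space of dimension at least $n+1$, so the $y_i$ have no common zero on $X$. Thus $H=\OO(1)$ is an ample, globally generated line bundle. The map $\pi:X\to Q$ is finite of degree $2^k$; it is the quotient by the sign changes of the $y_i$. In the chart $y_0=1$ we have $y_i=\pm d_i$, so $\phi=[z:x]$ is a rational map from $Y$ to $\E$.

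Write $X_I=\pi^{-1}(Q_I)$ and $I(a)=\{i:y_i(a)=0\}$. A \emph{vertex} is a point of $X$ over some $P_i$; there $I(a)=\{i\}$. In local computations we set a nonvanishing coordinate equal to $1$.

\begin{lem}\label{lem:local}
Let $a\in X$ not be a vertex, and put $I=I(a)$, $\xi=\pi(a)$. Then $I$ is a flat, and the $\ell_i$ indexed by any basis of $I$ are part of a coordinate system on $Q$ at $\xi$. If $I$ is independent, then $X$ is smooth at $a$, the $y_i$ with $i\in I$ are part of a coordinate system, and
\[
\lambda=\sum_{i\in I}w_iy_i+\pi^*G
\]
with $G$ holomorphic near $\xi$. If moreover $a\in Y$ and $I\ne\emptyset$, then $Y$ is smooth at $a$ and $d\pi(T_aY)=T_\xi Q_I$.
\end{lem}

\begin{proof}
The vector $\xi$ is orthogonal to the span $W$ of the $P_i$, $i\in I$, and to no other $P_j$. So $I$ is a flat. Also $\xi\notin W$, because either $W$ is nondegenerate, or $I=\{i\}$ and $\xi\neq P_i$. Hence the $\ell_i$ in a basis remain independent on $T_\xi Q=\xi^\perp/\xi$. The $y_j$ with $j\notin I$ are holomorphic functions on $Q$ near $\xi$. If $I$ is independent, $X$ is therefore obtained locally by extracting square roots of some coordinates. Finally, $\partial\lambda/\partial y_i=w_i\ne0$ for $i\in I$, and $\partial/\partial y_i$ lies in the kernel of $d\pi$. So $Y$ is smooth and $d\pi(T_aY)=d\pi(T_aX)=T_\xi Q_I$.
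\end{proof}

\begin{lem}\label{lem:F}
Let $I\ni0$ be a flat.
\begin{itemize}
\item[(a)] If $3\le\rho(I)\le n$, then $F$ vanishes on a component of $X_I$ if and only if the plane $\Pi$ spanned by the foci in $I$ is resonant.
\item[(b)] If $I=\{0\}$, or if $\rho(I)\le n-1$ and the foci are in general position, then $F$ vanishes on no component of $X_I$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Fix $u\in\Pi$. The points of $Q_I$ are $(0,x,2u\cdot x)$, with $x$ normal to $\Pi$ and $x\cdot x=0$. At such a point $\ell_i=-2(u_i-u)\cdot x$. So resonance means that $\pi$ maps $X_I\cap\{F=0\}$ onto $Q_I$. The claim follows because $\pi$ is finite and $Q_I$ is irreducible or a pair of conjugate points.

(b) A component $Z$ of $X_I$ has positive dimension, so it meets $\{y_j=0\}$ for any $j\notin I$. At a general point $a$ of the intersection, $I(a)$ has rank $\rho(I)+1$, and it is independent under either hypothesis. By Lemma \ref{lem:local}, $y_j$ is a coordinate on $Z$ at $a$, and $\partial F/\partial y_j\ne0$.
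\end{proof}

\begin{prop}\label{prop:model}
The variety $X$ is normal and Gorenstein. The scheme $Y$ is connected and Gorenstein of dimension $n-1$, and
\[
H^{n-1}\cdot Y=2^{k+1-n},\qquad\omega_Y=\OO_Y(k-2n+2),\qquad h^0(\omega_Y)=\gamma_{n,k}.
\]
The polynomial $p$ is irreducible if and only if $Y$ is integral. In that case $\phi$ is birational.
\end{prop}

\begin{proof}
The graded coordinate ring $R$ of $X$ is a complete intersection, free over that of $Q$. It is a domain, since the $\ell_i$ are multiplicatively independent modulo squares. By Lemma \ref{lem:local}, $X$ is smooth in codimension one, hence normal.

The ring $S=R/(\lambda)$ is a complete intersection of dimension $n\ge2$, so $H^0(Y,\OO(m))=S_m$ for all $m$. In particular $Y$ is connected. It is cut out by one equation of degree $4$, one of degree $1$, and $k+1$ of degree $2$. Adjunction gives $\omega_Y$, and the Hilbert series of $S$ is
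\[
\frac{(1+t^2)(1+t)^k}{(1-t^2)^n}.
\]
The coefficient of $t^{k-2n+2}$ is $\gamma_{n,k}$. Also $(2H)^n=2^k\deg Q$, which gives $H^n=2^{k+1-n}$.

By Lemma \ref{lem:F}(b), no component of $Y$ lies in $\{y_0=0\}$. On $\C^n$, the divisor of $p$ is $\pi_*Y$. So if $p$ is irreducible, $Y$ is integral. Conversely, let $Y$ be integral. The only linear forms in $y$ that vanish on $Y$ are the multiples of $\lambda$. Hence no nontrivial sign change preserves $Y$. So $\pi|_Y$ is birational onto its image, and $\pi_*Y$ is a prime divisor.
\end{proof}

\section{Singularities at Infinity}

In this section we study $Y$ along $y_0=0$. We resolve its double points there (Proposition \ref{prop:infnodes}), and we describe how the resolution meets $\Omega$ (Propositions \ref{prop:D} and \ref{prop:red}).

\begin{prop}\label{prop:infnodes}
The vertices of $Y$ over $P_0$ correspond to the $b/2$ balanced pairs $\pm\sigma$. They are ordinary double points. In general position, they are the only singular points of $Y$ with $y_0=0$.
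\end{prop}

\begin{proof}
Near a vertex over $P_0$, set $q=1$. Then $y_0^2=z=x\cdot x$, and for some $\sigma$, determined up to sign,
\begin{equation}\label{eq:Finf}
F=\sum_i\sigma_iw_i\sqrt{1-2u_i\cdot x+|u_i|^2y_0^2}.
\end{equation}
The vertex lies on $Y$ exactly when $\sigma$ is balanced. Eliminating $y_0=F/r$ then presents $Y$ as a hypersurface in $\C^n$ with quadratic part $(m_\sigma\cdot x)^2-r^2x\cdot x$. If $x_*$ is a point where the minimum $r_*$ is attained, then
\[
|m_\sigma|=\Big|\sum\sigma_iw_i(u_i-x_*)\Big|\le r_*<r .
\]
So the quadratic part is nondegenerate. The last claim follows from Lemma \ref{lem:local}.
\end{proof}

For the rest of this section the foci are in general position. Let $\tY$ be the blow-up of $Y$ at these $b/2$ points, with exceptional divisor $\Gamma=\sum_{\pm\sigma}\Gamma_\sigma$. Let $h$ and $e$ be the classes of $H$ and $\Gamma$ on $\tY$. Each $\Gamma_\sigma$ is a smooth quadric, so
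\begin{equation}\label{eq:numbers}
he=0,\qquad h^{n-1}=2^{k+1-n},\qquad e^{n-1}=(-1)^nb .
\end{equation}
Put $D=\operatorname{div}(y_0)-\Gamma$. This is an effective divisor on $\tY$.

\begin{prop}\label{prop:D}
The map $\phi$ extends to a morphism $\tY\to\CP^n$, and $L=\phi^*\OO(1)$ has class $2h-e$. It embeds $\Gamma_\sigma$ as the quadric $\{z=0,\ (m_\sigma\cdot x)^2=r^2x\cdot x\}$, and it is an immersion at the points of $\Gamma$ not over $\Omega$. The ideal of $\Omega$ pulls back to $\OO(-2D)$, and $D\cdot L^{n-2}=2^{k-1}-b$.
\end{prop}

\begin{proof}
The sections $z$ and $x$ vanish together only at the vertices over $P_0$, where they generate the maximal ideal of $Y$. So the blow-up resolves $\phi$. In a chart write $x=t\eta$, with one coordinate of $\eta$ equal to $1$ and $\Gamma=\{t=0\}$. Then $\phi=[t\,\eta\cdot\eta:\eta]$, which gives the claims about $\Gamma$. The ideal of $\Omega$ pulls back to the ideal generated by $\eta\cdot\eta=(y_0/t)^2$. Away from $\Gamma$ it is generated by $z=y_0^2$, because $x\cdot x=zq$. Finally, $(h-e)(2h-e)^{n-2}=2^{k-1}-b$ by \eqref{eq:numbers}.
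\end{proof}

For balanced $\sigma$, let $j_\sigma$ be the least $j$ such that $M_j(x)=\sum_i\sigma_iw_i(u_i\cdot x)^j$ is not divisible by $x\cdot x$. It exists by the Vandermonde determinant, since the $u_i\cdot x$ are distinct for some $x$ with $x\cdot x=0$. We have $j_\sigma=1$ exactly when $m_\sigma\ne0$. Define
\begin{equation}\label{eq:eps}
\varepsilon=\varepsilon_1+\varepsilon_2+\sum_{\sigma\text{ balanced}}\max(j_\sigma-2,0),
\end{equation}
with $\varepsilon_1$ and $\varepsilon_2$ as follows.
\begin{itemize}
\item If $n=2$, then $\varepsilon_2=0$ and $\varepsilon_1=\sum(\mu-1)$. The sum is over the zeros of $F$ on the curve $X_{\{0\}}$, other than vertices, and $\mu$ is the order of the zero.
\item If $n\ge3$, then $\varepsilon_1=0$ and $\varepsilon_2$ is the number of points $a\in X$ with $y_0(a)=F(a)=0$ and $|I(a)|=n$.
\end{itemize}

\begin{prop}\label{prop:red}
We have $(D-D_{\mathrm{red}})\cdot L^{n-2}=\varepsilon-\varepsilon_2$. For fixed weights and generic foci, $\varepsilon=0$.
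\end{prop}

\begin{proof}
Expand \eqref{eq:Finf} modulo $y_0^2=x\cdot x$, and put $j=j_\sigma$. On $Y$ this gives
\[
y_0\cdot(\text{unit})=M_j(x)+O(|x|^{j+1}).
\]
The real polynomial $M_j$ vanishes on no component of $\Gamma_\sigma$. Indeed, either $j=1$ and $\Gamma_\sigma$ is a smooth quadric on which $m_\sigma\cdot x$ is not identically zero, or $j\ge2$ and $\Gamma_\sigma\cong\Omega$; for $n=2$ the two points of $\Omega$ are conjugate. So $\Gamma_\sigma$ has multiplicity $j_\sigma-1$ in $D$. Since $\Gamma_\sigma\cdot L^{n-2}=2$, the exceptional components contribute the last sum in \eqref{eq:eps}.

For $n=2$, the other points of $D$ contribute $\varepsilon_1$. For $n\ge3$, every other component of $D$ has positive dimension, so it contains a point with $y_1=0$. At that point $dy_0$ and $d\lambda$ are independent by Lemma \ref{lem:local}. So the component is reduced. This proves the first claim.

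For generic foci all $m_\sigma$ are nonzero. If $\varepsilon_2>0$, then the plane spanned by some $n-1$ foci is resonant. Fix a nonzero normal $x$ to this plane with $x\cdot x=0$. The numbers $\zeta_i=(u_i-u)\cdot x$ of the remaining foci range independently over $\C$, and $\prod_\sigma\sum\sigma_iw_i\sqrt{\zeta_i}$ is a nonzero polynomial in them. So $\varepsilon_2=0$ generically.

Let $n=2$. Away from the vertices, $X_{\{0\}}$ is the union of the curve $\{y_i^2=q-\zeta_i\}/\pm1$ and its conjugate, where $\zeta_i=2u_i\cdot(1,\mathrm i)$. A zero of $F$ at which some $y_i$ with $i\ge1$ vanishes is simple. Any other multiple zero satisfies $\sum w_iy_i=\sum w_i/y_i=0$. If $k=2$ and $w_1=w_2$, then $F$ has no zeros, as $\zeta_1\neq\zeta_2$. Otherwise the two equations define a set of dimension at most $k-2$ in $\C^k$. The corresponding points $(\zeta_i)=(q-y_i^2)$ then form a set of dimension at most $k-1$. So $\varepsilon_1=0$ generically.
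\end{proof}

\begin{eg}
Take three foci with unit weights at the vertices of an equilateral triangle in the plane. We may assume that the $\zeta_i$ are the cube roots of unity. The product of the four expressions $\sqrt{q-\zeta_1}\pm\sqrt{q-\zeta_2}\pm\sqrt{q-\zeta_3}$ is $-3q^2$, and only one of them vanishes at $q=0$. So each circular point carries a single branch, of multiplicity $4$, and $\varepsilon=2$. For general $r$ the genus is still $3$, but the dual degree is $14$ instead of $16$.
\end{eg}

\section{Affine Singularities and Genus}\label{sec:affine}

In this section we study the remaining singular points of $Y$, decide when $p$ is irreducible, and compute the genus. The foci are again arbitrary.

\begin{prop}\label{prop:nodes}
Every vertex of $Y$ over a focus is an ordinary double point.
\end{prop}

\begin{proof}
A vertex over $u_i$ is given by signs $\sigma_j$, $j\ne i$. It lies on $Y$ when $\sum_{j\ne i}\sigma_jw_j|u_i-u_j|=r$. Put $e_j=(u_i-u_j)/|u_i-u_j|$ and $v=\sum_{j\ne i}\sigma_jw_je_j$. Eliminating $y_i$ presents $Y$ as a hypersurface with quadratic part $(v\cdot s)^2-w_i^2s\cdot s$, where $s=x-u_i$. With $x_*$ as before,
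\[
v\cdot(u_i-x_*)=r+\sum_{j\ne i}\sigma_jw_j\,e_j\cdot(u_j-x_*)>r_*-\sum_{j\neq i}w_j|u_j-x_*|=w_i|u_i-x_*| .
\]
Hence $|v|>w_i$, and the quadratic part is nondegenerate.
\end{proof}

Call $r$ \emph{critical} if $Y$ has a singular point at which no $y_i$ vanishes. Such an $r$ is a critical value of the function $F/y_0$ on the smooth variety $\{y_0\cdots y_k\ne0\}$. So only finitely many radii are critical.

\begin{prop}\label{prop:irr}
If the foci are in general position, $Y$ has finitely many singular points. The polynomial $p$ is irreducible in each of the following cases.
\begin{itemize}
\item[(a)] $n\ge3$, and either $r$ is not critical or the foci are in general position. In this case $Y$ is normal.
\item[(b)] $n=2$ and $\nu=\delta=0$.
\end{itemize}
\end{prop}

\begin{proof}
A curve of singular points would meet the ample divisor $y_0=0$. In general position, Proposition \ref{prop:infnodes} shows that all singular points on this divisor are isolated. This proves the first claim.

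(a) If $r$ is not critical, each singular point of $Y$ is a vertex or lies in $X_I$ for a dependent flat $I$. Such a flat has rank at least $3$. Under either hypothesis, the singular locus therefore has dimension at most $n-3$. As $Y$ is Cohen--Macaulay and connected, it is normal and integral.

(b) Here $\tY$ is a smooth curve on the minimal resolution of $X$, and we must show that it is connected. The corresponding curves for other general radii are linearly equivalent to $\tY$ and share no component with it. So $\tY$ is nef, and $\tY^2=2^{k-1}-b$. The balanced $\sigma$ form an antichain, so $b\le\binom{k}{\lfloor k/2\rfloor}$ by Sperner's theorem. Thus $\tY^2>0$, unless $k=b=2$, when $\E$ is an ordinary ellipse. By the Hodge index theorem, an effective nef divisor with positive square is connected.
\end{proof}

\begin{eg}\label{eg:red}
In the plane, $p$ can be reducible. Take the foci $(0,0),(1,0),(4,0)$, the weights $4,2,1$, and $r=8$. Then $r_*\le6$. On the circle $|x|=2$ we have $d_3=2d_2$, so $4d_1+2d_2-d_3=8$. This circle is a component of $\E$, and it is disjoint from the $3$-ellipse \eqref{eq:def}.
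\end{eg}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By Proposition \ref{prop:irr}, $Y$ is reduced and $\delta$ is finite. By Lemma \ref{lem:local}, the singular points of $Y$ are its vertices and the points counted by $\delta$. There are $b/2+\nu$ vertices on $Y$, and they are nodes by Propositions \ref{prop:infnodes} and \ref{prop:nodes}. If $p$ is irreducible, then $\E$ is birational to $Y$, whose arithmetic genus is $\gamma_{2,k}$. This gives the formula for $g$. Only finitely many radii are critical or have $\nu>0$, and Proposition \ref{prop:irr}(b) applies to all others.

For the lower bound, write $Q=\CP^1\times\CP^1$ and let $\zeta$ be one of the projections. It has degree $2^{k-1}$ on the normalization of $Y$, and the values $\zeta(P_0),\dots,\zeta(P_k)$ are distinct. Let $\nu_i$ be the number of vertices of $Y$ over $P_i$. Away from $P_i$, the fiber of $\zeta$ through $P_i$ has local equation $\ell_i=y_i^2$. So all points of the normalization over $\zeta(P_i)$ have even ramification index, except possibly the $2\nu_i$ branches at the vertices. This fiber therefore contributes at least $2^{k-2}-\nu_i$ to the ramification divisor. By the Riemann--Hurwitz formula,
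\[
2g-2\ge-2^k+(k+1)2^{k-2}-\frac b2-\nu. \qedhere
\]
\end{proof}

For $n\ge3$ the variety $Y$ can have singularities of positive dimension, and we control them by valuations. The cover $\pi$ is branched with index two along the cones $Q_{\{i\}}$. So for every divisorial valuation $v$ on $X$,
\begin{equation}\label{eq:hurwitz}
A_X(v)=A_Q(v)-\sum_{i=0}^kv(y_i),
\end{equation}
where $A_Q(v)$ refers to the restriction of $v$ to $Q$; see \cite[proof of 5.20]{KM}. Let $X^\circ$ be the complement in $X$ of the vertices and of the finite sets $X_I$, for the flats $I$ with $\rho(I)=n$ and $|I|\ge2n-1$.

\begin{prop}\label{prop:val}
Let $n\ge3$, and assume \textup{(C1)} and \textup{(C2)}. Every divisorial valuation $v$ whose center meets $X^\circ$ satisfies $A_X(v)>\min(v(y_0),v(F))$.
\end{prop}

\begin{proof}
Let $I=\{i:v(y_i)>0\}$. If $I$ is empty, then $A_X(v)=A_Q(v)>0=v(y_0)$. Otherwise put $I_t=\{i:v(\ell_i)\ge t\}$ for $t>0$. Each $I_t$ is a flat contained in $I$. By \eqref{eq:C1} and the definition of $X^\circ$, we have $|I_t|\le2\rho(I_t)-1$ whenever $I_t\ne\emptyset$.

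Choose a basis $J$ of $I$ that contains a basis of every $I_t$. Lemma \ref{lem:local} and (F2) give
\[
A_Q(v)\ge\sum_{i\in J}v(\ell_i)=\int_0^\infty\rho(I_t)\,dt .
\]
Since $v(\ell_i)=2v(y_i)$, formula \eqref{eq:hurwitz} yields
\[
A_X(v)\ge\int_0^\infty\Big(\rho(I_t)-\frac{|I_t|}2\Big)dt\ge\frac12\max_iv(\ell_i)\ge v(y_0).
\]
Suppose that the claim fails. Then all these inequalities are equalities, and $v(F)\ge v(y_0)>0$. Hence $0\in I$ and $|I|=2\rho(I)-1$. By (F2), the center of $v$ is a component of $X_I$, and $F$ vanishes on it. By Lemma \ref{lem:F}(b), $I\ne\{0\}$, so $\rho(I)\ge3$. By Lemma \ref{lem:F}(a), the foci in $I$ span a resonant plane. It has dimension $j=\rho(I)-2$ and contains $2j+2$ foci, contrary to (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $r$ be noncritical. Then $Y$ is normal and birational to $\E$, and (F1) gives $p_g(\E)\le h^0(\omega_Y)=\gamma_{n,k}$.

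Assume (C1) and (C2). We show that $Y$ has canonical singularities for all but finitely many $r$. Its vertices are ordinary double points, hence canonical. Consider any other point of the finite set $X\smallsetminus X^\circ$. If $y_0\ne0$ there, the point lies on $Y$ for at most one $r$. If $y_0=0$, then $F\ne0$ by (C2) and Lemma \ref{lem:F}(a), and the point never lies on $Y$. It therefore suffices to treat $Y\cap X^\circ$.

Let $\psi:X'\to X^\circ$ be a log resolution of the ideal $\mathfrak b=(y_0,F)$. By Lemma \ref{lem:F}(b), this ideal defines a set of codimension two. The pencil $F-ry_0$ pulls back to a fixed exceptional divisor plus a pencil without base points. For all but finitely many $r$, the member $Y'$ of the latter is smooth and contains no exceptional divisor. It is then a resolution of $Y\cap X^\circ$. We have
\[
K_{X'}+Y'=\psi^*(K_X+Y)+\sum_E\big(A_X(\operatorname{ord}_E)-1-\operatorname{ord}_E\mathfrak b\big)E,
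\]
with $E$ running over the exceptional divisors. The coefficients are integers, and they are nonnegative by Proposition \ref{prop:val}. By adjunction, $K_{Y'}-\psi^*K_Y$ is effective. So $Y$ is canonical, and $p_g(\E)=\gamma_{n,k}$ by (F1).

Part (b) now follows from $\omega_Y=\OO_Y(k-2n+2)$. For $k\le2n-3$ we use that Fano varieties with canonical singularities are rationally connected \cite{Zh}.

Conversely, let $k\ge2n-2$ and $p_g(\E)=\gamma_{n,k}$. Then $\omega_Y$ is generated by global sections, all of which are regular on a resolution. By (F1), $Y$ is canonical. Let $I$ be a flat with $3\le\rho(I)\le n$, and let $Z$ be a component of $X_I$. Extend twice the order of vanishing along $\pi(Z)$ to a valuation $v$ with center $Z$. Then $v(y_i)=1$ for $i\in I$, and $v(y_i)=0$ otherwise. By \eqref{eq:hurwitz},
\[
A_X(v)=2\rho(I)-|I| .
\]
If (C1) fails, we can choose $I$ with $\rho(I)\le n-1$ and $A_X(v)\le0$. Then $Z$ has positive dimension and meets the ample divisor $Y$, contrary to (F3).

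Suppose that (C1) holds and (C2) fails for a plane $\Pi$. By (C1), $\Pi$ is spanned by the foci it contains. The corresponding flat $I\ni0$ has $A_X(v)\le1$. By Lemma \ref{lem:F}(a), we can choose $Z\subset Y$. At a general point of $Z$, the scheme $\{y_i=0,\ i\in I\}$ is \'etale over $Q_I$, so these $y_i$ generate the ideal of $Z$. Hence $v(\lambda)\ge1$, again contrary to (F3).
\end{proof}

\begin{eg}
In $\R^3$, condition \textup{(C1)} is empty, and \textup{(C2)} says that no line through four foci is resonant. Take unit weights, four foci on the third coordinate axis, and the foci $(1,0,0)$ and $(1,0,1)$. The axis is resonant, so $p_g<19$ for general $r$. If the last focus is moved to $(2,0,1)$, the axis is no longer resonant and $p_g=19$.
\end{eg}

Now let the foci be in general position. Call $r$ \emph{regular} if it is not critical, $Y$ has no vertex over a focus, and $Y$ contains no component of $X_I$ for any flat $I\not\ni0$. All but finitely many radii are regular. For regular $r$, every $I(a)$ with $a\in Y$ is independent. So $\tY$ is smooth. By Proposition \ref{prop:irr}, $\phi:\tY\to\E$ is a resolution of singularities.

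\begin{proof}[Proof of Theorem \ref{thm:sing}]
Let $r$ be regular.

(a) Near $x$, the polynomial $p$ is a unit times a product of factors, one for each point $a\in Y$ over $x$. Let $I=\{i:d_i(x)=0\}$. If $I$ is empty, there are $N$ factors, and each has order one because $r$ is not critical. Otherwise there are $N/2^{|I|}$ factors. By Lemma \ref{lem:local}, each has the form
\[
\prod_{\tau\in\{\pm1\}^I}\Big(\sum_{i\in I}\tau_iw_iy_i+G\Big),
\]
where the $y_i^2$ are among the local coordinates of $\C^n$ and $G(x)=0$. Its lowest-order part is $\prod_\tau\sum\tau_iw_iy_i$, a nonzero form of degree $2^{|I|-1}$ in the $y_i^2$. So the total order is $N/2$.

(b) By Proposition \ref{prop:D}, the point has one preimage on each $\Gamma_\sigma$ whose quadric contains it, and no others. At each preimage $\phi$ is an immersion.

(c) Let $Z$ be a component of $D$, of multiplicity $\mu_Z$, that maps onto a component of $\Omega$. Let $a\in Z$ be general. Choose coordinates $(s,v_1,v_2)$ on $\CP^n$ at $\phi(a)$ with $\Omega=\{v_1=v_2=0\}$. Then $s$ and a local equation $t$ of $Z$ are coordinates on $\tY$. By Proposition \ref{prop:D},
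\begin{equation}\label{eq:normal}
\phi(s,t)=\big(s,\ t^{2\mu_Z}\beta(s,t)\big),\qquad\beta(0,0)\in\C^2\smallsetminus\{0\}.
\end{equation}
So this branch has multiplicity $2\mu_Z$. Since $\Omega$ has degree two, the sum over all branches is $D\cdot L^{n-2}=2^{k-1}-b$. For $n=2$ we use here that the two circular points are conjugate. For generic foci, $\mu_Z=1$ by Proposition \ref{prop:red}.
\end{proof}

\section{Dual Hypersurface}\label{sec:dual}

In this section the foci are in general position and $r$ is regular. We count the singular points in a general pencil of hyperplane sections of $\tY$, and we subtract those that do not come from tangent hyperplanes of $\E$. The set \eqref{eq:def} is now a smooth compact hypersurface, so it has a point of nonzero Gaussian curvature. Hence the dual $\E^\vee$ is a hypersurface.

\begin{lem}\label{lem:chern}
The bundle $J^1L$ of first-order jets of $L$ on $\tY$ satisfies
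\[
c_{n-1}(J^1L)=\sum_{j=0}^{n-1}\binom kj2^{k-j}-3b .
\]
\end{lem}

\begin{proof}
Eliminating $y_0=F/r$ identifies $Y$ with the divisor $F^2=r^2z$ in
\[
M=\{zq=x\cdot x,\ \ y_i^2=\ell_i\ \ (1\le i\le k)\}.
\]
The cone $Q_{\{0\}}$ is not a branch divisor of $M\to Q$. So the proof of Lemma \ref{lem:local} shows that $M$ is smooth along $Y$. Near $Y$, the Euler sequence gives $c(T_M)=(1+h)^k(1+2h)^{n+2-k}/(1+4h)$. Blowing up the double points of $Y$ multiplies this by $(1+e)(1-e)^n$ \cite[Example 15.4.2]{Ful}. The class of $\tY$ in the blow-up is $2h-2e$.

The bundle $J^1L$ has rank $n$, and it has the same Chern classes as $(T^*_{\tY}\oplus\OO)\otimes L$. Therefore
\[
c(J^1L)=\frac{(1+h-e)^k(1-e)^{n+2-k}(1+2h-2e)(1+2h)^n}{(1-2h-e)(1+e)(1+2h-e)^{n+1}} .
\]
As $he=0$, we may set $e=0$ and $h=0$ in turn. This gives $(1+h)^k/(1-2h)$ and $(1-2e)/(1+e)$. Their terms of degree $n-1$ are $\sum_{j<n}\binom kj2^{n-1-j}h^{n-1}$ and $3(-e)^{n-1}$. Now apply \eqref{eq:numbers}.
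\end{proof}

Call $(a,T)$ a \emph{singular pair} if $T\subset\CP^n$ is a hyperplane and $\phi^*T$ vanishes at $a\in\tY$ together with its differential.

\begin{lem}\label{lem:pairs}
Let $\Lambda$ be a general pencil of hyperplanes. The singular pairs with $T\in\Lambda$ are the following.
\begin{enumerate}
\item $\phi$ is an isomorphism over a neighborhood of $\phi(a)$, and $T$ is tangent to $\E$ there.
\item $a\in D$, and $T$ is tangent to $\Omega$ at $\phi(a)$.
\item $n\ge3$, the point $a$ is counted by $\varepsilon_2$, and $T$ passes through $\phi(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
The pencil misses any family of hyperplanes of dimension at most $n-2$. Where $\phi$ is an immersion, each $a$ lies in exactly one singular pair. So we may discard any proper closed subset of this locus, and we get type (1). This covers the points with $I(a)=\emptyset$, those with $I(a)=\{i\}$ and $i\ge1$, and the points of $\Gamma$ not over $\Omega$.

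Let $a\in\Gamma_\sigma$ lie over $\Omega$. Then $T$ is tangent to $\phi(\Gamma_\sigma)$, which leaves at most one parameter for $T$. If $m_\sigma\ne0$, such points $a$ form a set of dimension at most $n-3$, and $\Lambda$ misses these pairs. If $m_\sigma=0$, we get type (2).

In the remaining cases put $I=I(a)$. By Lemma \ref{lem:local}, the pair is singular exactly when the pullback of $T$ to $Q_I$ vanishes to second order at $\pi(a)$. If $I=\{0\}$, the cone $Q_I$ projects onto $\Omega$, and we get type (2). Let $|I|\ge2$. Then the projection $Q_I\to\CP^n$ is an immersion at $\pi(a)$, so $T$ ranges over a space of dimension $|I|-1$. By regularity and Lemma \ref{lem:F}(b), the points $a$ form a set of dimension at most $n-1-|I|$, unless $0\in I$ and $|I|=n$. So $\Lambda$ meets only these last pairs. They have type (2) if $n=2$ and type (3) if $n\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
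The singular pairs with $T\in\Lambda$ are the zeros of a section of $J^1L\boxtimes\OO(1)$ on $\tY\times\Lambda$. They are finite in number, so their multiplicities add up to $c_{n-1}(J^1L)$. By Bertini's theorem, none of them lies on the base locus of the pencil. The multiplicity of $(a,T)$ is thus the Milnor number at $a$ of $\phi^*(T/T')$, where $T'$ is another member of $\Lambda$.

By biduality, the Gauss map of $\E$ is birational onto $\E^\vee$. So there are $d^\vee$ pairs of type (1), each of multiplicity one.

Consider type (2). Components of $D$ whose image has dimension less than $n-2$ contribute nothing. Every other component $Z$ carries $Z\cdot L^{n-2}$ pairs. Indeed, for $n\ge3$ the pencil contains two hyperplanes tangent to $\Omega$, and for $n=2$ it contains one line through each circular point. In each pair, $a$ is general in $Z$, and $T$ is general among the hyperplanes tangent to $\Omega$ at $\phi(a)$. By \eqref{eq:normal},
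\[
\phi^*(T/T')=\kappa(s)+t^{2\mu_Z}\cdot(\text{unit}),
\]
where $\kappa$ has a nondegenerate critical point. The Milnor number is $2\mu_Z-1$. By Propositions \ref{prop:D} and \ref{prop:red}, these pairs contribute
\[
(2D-D_{\mathrm{red}})\cdot L^{n-2}=2^{k-1}-b+\varepsilon-\varepsilon_2 .
\]

For type (3), put $I=I(a)$ and $\xi=\pi(a)$. The $y_i$ with $i\in I$ are coordinates on $X$, and $T_aY=\{\sum_Iw_iy_i=0\}$. The hyperplanes through $\phi(a)$ are given by the forms
\[
\sum_{i\in I}c_i\ell_i+c\,\langle\xi,\cdot\,\rangle,\qquad\sum_{i\in I\smallsetminus\{0\}}c_i=0 .
\]
The quadratic part of such a form at $a$ is $\sum_Ic_iy_i^2$. Its restriction to $T_aY$ is nondegenerate when all $c_i\ne0$ and $\sum_Iw_i^2/c_i\ne0$. This holds for general $c_i$, because $n\ge3$ and $c_0$ is unconstrained. So type (3) contributes $\varepsilon_2$.

Altogether, $c_{n-1}(J^1L)=d^\vee+2^{k-1}-b+\varepsilon$. Lemma \ref{lem:chern} now gives the formula for $d^\vee$, and Proposition \ref{prop:red} shows that $\varepsilon=0$ for generic foci.
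\end{proof}

\section{Conclusion and Future Work}

The algebraic $k$-ellipsoid is birational to a weighted complete intersection with canonical bundle $\OO(k-2n+2)$. From this model we obtained its genus, the exact range of validity of the genus formula for a general radius, and, in general position, its multiplicities and dual degree. For $n=2$ and three noncollinear foci, the model is a plane quartic. Up to similarity and scaling of the weights, these quartics depend on at most five parameters. So a general quartic is not the canonical model of a $3$-ellipse, a question raised in \cite{JH}.

We have not computed the genus for $n\ge3$ when (C1) or (C2) fails, nor the dual degree outside general position. In the plane, Example \ref{eg:red} shows that irreducibility cannot be taken for granted when there are weights. We do not know whether $p$ is irreducible for unit weights and every $r>r_*$.

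\begin{thebibliography}{99}

\bibitem{ABT} K. Ascher, L. Braune and A. Turchet, \emph{The Erd\H{o}s--Ulam problem, Lang's conjecture, and uniformity}, arXiv:1901.02616.

\bibitem{Cay} A. Cayley, \emph{On polyzomal curves, otherwise the curves $\sqrt U+\sqrt V+\&c.=0$}, Trans. Roy. Soc. Edinburgh \textbf{25} (1868), 1--110.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{JH} Y. Jiang and W. Han, \emph{Singularities and genus of the $k$-ellipse}, arXiv:1908.01414.

\bibitem{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Mus} M. Musta\c{t}\u{a}, \emph{Multiplier ideals of hyperplane arrangements}, arXiv:math/0402232.

\bibitem{NPS} J. Nie, P. A. Parrilo and B. Sturmfels, \emph{Semidefinite representation of the $k$-ellipse}, Algorithms in algebraic geometry, IMA Vol. Math. Appl. \textbf{146}, Springer, 2008, 117--132.

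\bibitem{RDS} \emph{On rational distance sets in Euclidean space (Erd\H{o}s Problem 212)}, preprint, arXiv:2612.20755.

\bibitem{Tei} Z. Teitler, \emph{A note on Musta\c{t}\u{a}'s computation of multiplier ideals of hyperplane arrangements}, arXiv:math/0610303.

\bibitem{Zh} Q. Zhang, \emph{Rational connectedness of log $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
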